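\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\ph}{\boldsymbol{\varphi}}
\newcommand{\ein}{\boldsymbol{\hat{e}}}
\newcommand{\scp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\title{Lattice solutions for a chiral magnet\\ from a single fixed point equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Melcher on lattice solutions bifurcating from the zero state in a Ginzburg-Landau model for a chiral magnet. Helices, vortex-antivortex lattices and skyrmion lattices are obtained together from one contraction, which also yields analyticity and the asymptotic expansions. No result from bifurcation theory is used. The proof takes account of a longitudinal resonance that is missing from the original argument.
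\end{abstract}

\section{Introduction and main results}

In magnets without inversion symmetry, the Dzyaloshinskii-Moriya interaction favours twisted magnetization fields. It produces helices and skyrmions \cite{BY} and, near the ordering temperature, doubly periodic patterns described by Ginzburg-Landau theory \cite{RBP,Mu}. Li and Melcher \cite{LM} proved that such patterns branch off the paramagnetic state; see also the thesis \cite{Li}. The purpose of this note is an elementary proof of their existence theorem.

The model concerns fields $\m:\R^2\to\R^3$ with period lattice
\[
\Lambda=\frac{2\pi}{\Im\tau}(\Z\oplus\tau\Z),\qquad \Im\tau>0,\quad |\tau|\ge1,\quad -\tfrac12<\Re\tau\le\tfrac12 .
\]
Let $\scp{\cdot}$ be the mean value over a cell. For fixed $\alpha>0$, $\beta\ge0$ and $\kappa>0$, the energy
\[
E_\Lambda(\m,\lambda)=\Big\langle \frac12|\nabla\m|^2+\kappa\,\m\cdot(\nabla\times\m)+\frac\lambda2|\m|^2+\frac\alpha4|\m|^4+\frac\beta2m_3^2\Big\rangle
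\]
has the Euler-Lagrange equation
\begin{equation}\label{eq:main}
F(\m,\lambda):=-\Delta\m+2\kappa\nabla\times\m+\lambda\m+\alpha|\m|^2\m+\beta m_3\ein_3=0 .
\end{equation}
We look for small solutions with $\lambda$ close to one of the two values
\begin{equation}\label{eq:lambda0}
\lambda_0=-1-\frac\beta2\pm\sqrt{4\kappa^2+\frac{\beta^2}4}.
\end{equation}

Their leading terms are sums of helices. By a \emph{star} we mean a non-empty set $S=-S$ of unit vectors in the dual lattice $\Lambda^*$. For example, $\{\pm(0,1)\}$ is a star for every $\Lambda$. With $v^\perp=(-v_2,v_1)$ we associate to $S$ the real field
\begin{equation}\label{eq:phi}
\ph_S(x)=C_S\sum_{v\in S}\begin{pmatrix} iAv^\perp\\ 1\end{pmatrix}e^{iv\cdot x},
\qquad A=\frac{2\kappa}{1+\lambda_0},\quad C_S=\frac1{\sqrt{|S|(1+A^2)}},
\end{equation}
which satisfies $\scp{|\ph_S|^2}=1$.

\begin{theorem}\label{thm:main}
Let $\lambda_0$ be given by \eqref{eq:lambda0}, and assume that for both signs
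\begin{equation}\label{eq:res}
\lambda_0\ne-|\omega|^2-\frac\beta2\pm\sqrt{4\kappa^2|\omega|^2+\frac{\beta^2}4}
\qquad\text{for all }\omega\in\Lambda^*\setminus\mathbb S^1 .
\end{equation}
\begin{enumerate}
\item[(i)] There is an analytic curve $s\mapsto(\m_s,\lambda_s)\in H^2_\Lambda\times\R$ of solutions of \eqref{eq:main}, defined for real $s$ near $0$, such that
\begin{gather}
\m_s=s\ph_1+O(s^3),\qquad \lambda_s=\lambda_0+\nu_2s^2+O(s^4),\label{eq:branch}\\
E_\Lambda(\m_s,\lambda_s)=\frac{\nu_2}4s^4+O(s^6),\qquad
\nu_2=-\alpha\frac{\scp{|\ph_1|^4}}{\scp{|\ph_1|^2}^2}<0.\label{eq:energy}
\end{gather}
\item[(ii)] Such a curve exists with $\ph_1=\ph_S$ for every star $S$ for which
\begin{equation}\label{eq:long}
|S|=2\qquad\text{or}\qquad \lambda_0\neq-|\omega|^2\ \text{ for all }\omega\in\Lambda^* .
\end{equation}
For the upper sign in \eqref{eq:lambda0} the second alternative always holds.
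\end{enumerate}
\end{theorem}

Part (i), with the explicit $\ph_1$ from part (ii), is \cite[Theorem 2]{LM}. The three patterns described there correspond to the possible sizes of a star, see Lemma \ref{la:star} and Remark \ref{rem:compare}:
\begin{enumerate}
\item $|S|=2$ gives a \emph{helix}, on any lattice;
\item $|S|=4$ gives a \emph{vortex-antivortex lattice}, and requires $|\tau|=1$;
\item $|S|=6$ gives a \emph{skyrmion lattice}, and requires $\tau=e^{i\pi/3}$.
\end{enumerate}

Condition \eqref{eq:long} does not appear in \cite{LM}, but it is used there implicitly: the proof of \cite[Lemma 2]{LM} divides by $|\omega|^2+\lambda$. If $\lambda_0=-|\omega|^2$, the longitudinal wave $\nabla\cos(\omega\cdot x)$ solves the linearized equation, and \eqref{eq:res} does not prevent this. Our proof shows that the helical branch, and hence part (i), is unaffected. The other two branches can fail to exist in this case (Proposition \ref{prop:counter}), so \eqref{eq:long} cannot be deleted from part (ii).

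The argument of \cite{LM}, which is the only earlier proof we know, determines the full kernel of the linearization and its axial isotropy subgroups for each type of lattice. It then applies the equivariant branching lemma and computes the expansions from a hierarchy of equations up to order four. We replace these steps by three observations. First, since $F$ is odd in $\m$, reflections can be made to act so that $m_3$ is a scalar. A symmetric field then has the same vertical Fourier coefficient at all points of a star, which settles the three patterns at once. Second, $\lambda$ can be eliminated by an explicit formula. What remains is a fixed point equation $\bu=\ph_S-s^2KN(\bu)$ for $\bu=\m/s$, with $K$ linear and $N$ polynomial. There is no bifurcation equation to solve, and \eqref{eq:branch} can be read off. Third, every solution has energy $-\frac\alpha4\scp{|\m|^4}$.

The underlying devices are classical. Division by the amplitude is used by Crandall and Rabinowitz \cite{CR}. Making an eigenvalue simple by symmetry is the idea behind the branching lemma of Cicogna and Vanderbauwhede \cite{Ci,Va}; see \cite{DG,Sa} for lattice patterns. Scalar and pseudoscalar actions are distinguished in \cite{BCM}, and a sign change is combined with lattice symmetries in \cite{GSK}. For the pseudo-inverse on the frequencies generated by the critical wave vectors see e.g.\ \cite{IR}. The helical modes in \eqref{eq:phi} and the Fourier approach to the linearization are taken from \cite{LM}. We do not rely on any result of these papers.

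Section \ref{sec:prelim} attaches a function space to each star, and Section \ref{sec:bif} proves Theorem \ref{thm:main}. The appendix, which is not needed for the proof, contains the resonant examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dual lattice and stars}

The dual lattice $\Lambda^*=\{\omega:\omega\cdot\Lambda\subset2\pi\Z\}$ has the basis $a=(0,1)$, $b=(\Im\tau,-\Re\tau)$. Given a star $S$, let
\[
G=\{R\in O(2):RS=S\},\qquad \Gamma=\{v_1+\dots+v_n:\ v_j\in S,\ n\text{ odd}\}\subset\Lambda^* .
\]
The set $\Gamma$ is $G$-invariant, and $\Gamma+\Gamma+\Gamma\subset\Gamma$.

\begin{lemma}\label{la:star}
Non-zero vectors in $\Lambda^*$ have length at least $1$. The unit vectors are $\pm a$, together with $\pm b$ if $|\tau|=1$, and also $\pm(a+b)$ if $\tau=e^{i\pi/3}$. For every star $S$, the group $G$ is transitive on $S$ and $\Gamma\cap\mathbb S^1=S$.
\end{lemma}

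\begin{proof}
For integers $k,l$ we have
\[
|ka+lb|^2=k^2-2kl\,\Re\tau+l^2|\tau|^2\ge(|k|-|l|)^2+|kl| .
\]
This proves the first claim and shows that unit vectors have $|k|,|l|\le1$, which gives the list. A star is thus an antipodal pair or the vertex set of a rectangle or of a regular hexagon, so $G$ is transitive. The last claim is clear if $|S|=2$ or $S=\Lambda^*\cap\mathbb S^1$. Otherwise $S=\{\pm v,\pm w\}$ lies in a hexagon with remaining vertices $\pm(v+w)$ or $\pm(v-w)$. These are not of the form $kv+lw$ with $k+l$ odd.
\end{proof}

\subsection{Symmetric fields}

Let $H^2_\Lambda$ be the Sobolev space of $\Lambda$-periodic fields $\f=\sum_{\omega\in\Lambda^*}\tilde\f(\omega)e^{i\omega\cdot x}$ with values in $\R^3$, and put $\scp{\f,\bs g}=\scp{\f\cdot\bs g}$. The dot product of complex vectors is understood to be bilinear. For $R\in O(2)$ set
\[
\hat R=\begin{pmatrix}(\det R)R&0\\0&1\end{pmatrix}\in O(3).
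\]
We work in the closed subspace
\[
X=\big\{\f\in H^2_\Lambda:\ \tilde\f=0\text{ outside }\Gamma,\ \ \f(Rx)=\hat R\f(x)\text{ for all }R\in G\big\}.
\]
The second condition is equivalent to $\tilde\f(R\omega)=\hat R\tilde\f(\omega)$ on $\Gamma$. Since
\begin{equation}\label{eq:perp}
(R\omega)^\perp=(\det R)R\,\omega^\perp ,
\end{equation}
we have $\ph_S\in X$. Moreover, $(\f,\bs g,\bs h)\mapsto(\f\cdot\bs g)\bs h$ is a bounded trilinear map $X^3\to X$, because periodic $H^2$ functions of two variables form a Banach algebra, $\Gamma+\Gamma+\Gamma\subset\Gamma$, and $\hat R$ is orthogonal.

\section{Bifurcation on lattices}\label{sec:bif}

We write $F(\m,\lambda)=L\m+(\lambda-\lambda_0)\m+\alpha|\m|^2\m$. The linear operator $L$ acts on the Fourier coefficient $(z,c)\in\C^2\times\C$ at $\omega$ by the Hermitian matrix
\begin{equation}\label{eq:symbol}
M(\omega)\begin{pmatrix}z\\c\end{pmatrix}
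=\begin{pmatrix}pz-2i\kappa c\,\omega^\perp\\ (p+\beta)c+2i\kappa\,\omega^\perp\cdot z\end{pmatrix},
\qquad p=|\omega|^2+\lambda_0 .
\end{equation}
Conditions \eqref{eq:lambda0} and \eqref{eq:res} say precisely that, for $\omega\in\Lambda^*$,
\begin{equation}\label{eq:D}
D(\omega):=p(p+\beta)-4\kappa^2|\omega|^2=0\quad\Longleftrightarrow\quad|\omega|=1 .
\end{equation}
In particular $L\ph=0$, where from now on $\ph=\ph_S$.

\begin{proposition}\label{prop:K}
If \eqref{eq:res} and \eqref{eq:long} hold, there is a bounded linear map $K:X\to X$ with
\[
LK\f=\f-\scp{\f,\ph}\ph\qquad\text{and}\qquad\scp{K\f,\ph}=0\qquad\text{for all }\f\in X.
\]
\end{proposition}

\begin{proof}
Let $K$ multiply $\tilde\f(\omega)$ by the pseudo-inverse of $M(\omega)$, the matrix which inverts $M(\omega)$ on its range and vanishes on its kernel. These matrices are uniformly bounded on $\Gamma$, since $M(\omega)=|\omega|^2I+O(|\omega|)$ as $|\omega|\to\infty$. They inherit the relations $M(-\omega)=\overline{M(\omega)}$ and $M(R\omega)=\hat RM(\omega)\hat R^T$, the latter being a consequence of \eqref{eq:perp}. Hence $K$ is bounded from $X$ to $X$, and $\scp{K\f,\ph}=\scp{\f,K\ph}=0$.

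Let $\bs\phi=\f-LK\f$. Its Fourier coefficient $(z,c)$ at $\omega\in\Gamma$ is the orthogonal projection of $\tilde\f(\omega)$ onto $\ker M(\omega)$. Thus $\bs\phi\in X$ and
\[
pz=2i\kappa c\,\omega^\perp,\qquad (p+\beta)c=-2i\kappa\,\omega^\perp\cdot z,\qquad\text{whence}\quad D(\omega)c=0 .
\]

If $\omega\notin S$, then $D(\omega)\ne0$ by Lemma \ref{la:star} and \eqref{eq:D}. So $c=0$, $pz=0$ and $\omega^\perp\cdot z=0$. The second alternative in \eqref{eq:long} gives $z=0$ directly. If $|S|=2$, then $\omega\neq0$ and $G$ contains the reflection $R$ fixing $\omega$. Symmetry gives $z=-Rz$, hence $\omega\cdot z=0$, and again $z=0$.

If $\omega\in S$, then $z=iAc\,\omega^\perp$. The value of $c$ is the same for all $\omega\in S$, because $G$ is transitive and $\hat R$ leaves third components unchanged.

Therefore $\bs\phi$ is a multiple of $\ph$. As $L\ph=0$, the factor is $\scp{\bs\phi,\ph}=\scp{\f,\ph}$.
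\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from part (ii) with $S=\{\pm a\}$. For the upper sign we have $\lambda_0>-1$, and $\lambda_0\ne0$ by \eqref{eq:res} at $\omega=0$, so the last assertion of (ii) follows from Lemma \ref{la:star}.

Now let $S$ satisfy \eqref{eq:long}. Define continuous polynomial maps $\nu:X\to\R$ and $N:X\to X$ by
\[
\nu(\bu)=-\alpha\scp{(\bu\cdot\bu)\bu,\ph},\qquad N(\bu)=\alpha(\bu\cdot\bu)\bu+\nu(\bu)\bu ,
\]
and consider the equation
\begin{equation}\label{eq:fix}
\bu=\ph-tKN(\bu).
\end{equation}
Let $B$ be the closed unit ball around $\ph$ in the complexification of $X$, and let $C>0$ bound both the norm and the Lipschitz constant of $KN$ on $B$. For complex $t$ with $|t|<1/(2C)$, the right-hand side of \eqref{eq:fix} maps $B$ into itself and contracts by the factor $1/2$. The iterates starting at $\ph$ are polynomials in $t$ with coefficients in $X$, and they converge uniformly in $t$. Their limit $\bu(t)=\ph+O(t)$ is therefore holomorphic, solves \eqref{eq:fix}, and belongs to $X$ for real $t$.

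For real $t$, equation \eqref{eq:fix} and Proposition \ref{prop:K} give $\scp{\bu,\ph}=1$. Then $\scp{N(\bu),\ph}=0$ by the choice of $\nu$, and applying $L$ to \eqref{eq:fix} yields $L\bu+tN(\bu)=0$. Consequently the analytic curve
\[
\m_s=s\,\bu(s^2),\qquad\lambda_s=\lambda_0+s^2\nu\big(\bu(s^2)\big)
\]
satisfies $F(\m_s,\lambda_s)=s\big(L\bu+s^2N(\bu)\big)=0$. It has the form \eqref{eq:branch} with $\ph_1=\ph$ and $\nu_2=\nu(\ph)=-\alpha\scp{|\ph|^4}$, which is the stated value since $\scp{|\ph|^2}=1$. Finally, integration by parts gives
\[
E_\Lambda(\m_s,\lambda_s)=\frac12\scp{F(\m_s,\lambda_s),\m_s}-\frac\alpha4\scp{|\m_s|^4}
=-\frac\alpha4s^4\scp{|\bu(s^2)|^4}=\frac{\nu_2}4s^4+O(s^6).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:compare}
\upshape
For $S=\{\pm a\}$ and for the hexagon, $\ph_S$ is the field $\ph_1^{(1)}$, respectively $\ph_1^{(3)}$, of \cite{LM}, and all elements of $X$ have the symmetries imposed there. For $S=\{\pm a,\pm b\}$ one has $\ph_1^{(2)}=\ph_S(\cdot+x_0)$, where $a\cdot x_0=\pi$ and $b\cdot x_0=0$. If the reflection $R$ exchanges $\{\pm a\}$ and $\{\pm b\}$, then translation by $Rx_0-x_0$ changes the sign of every field in $X$, so that $\m_s(Rx+x_0)=\mathrm{diag}(R,-1)\,\m_s(x+x_0)$. The shifted branch thus has the symmetry of the vortex-antivortex solution in \cite{LM}.
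\end{remark}

\appendix

\section{Longitudinal resonances}

The following examples show that \eqref{eq:res} alone guarantees neither the vortex-antivortex branch nor the skyrmion branch at the lower value in \eqref{eq:lambda0}.

\begin{proposition}\label{prop:counter}
Let $S=\Lambda^*\cap\mathbb S^1$ and
\[
(\tau,\beta,\kappa^2,\lambda_0)=(i,\,2,\,2,\,-5)\qquad\text{or}\qquad(e^{i\pi/3},\,5,\,\tfrac32,\,-7).
\]
Then \eqref{eq:lambda0} and \eqref{eq:res} hold, but \eqref{eq:main} has no family of solutions with $\m_s=s\ph_S+o(s)$ in $H^2_\Lambda$ and $\lambda_s=\lambda_0+O(s^2)$.
\end{proposition}

\begin{proof}
In the first case $D(\omega)=(|\omega|^2-1)(|\omega|^2-15)$, and $|\omega|^2=k^2+l^2\not\equiv3\pmod 4$ on $\Lambda^*$. In the second case $D(\omega)=(|\omega|^2-1)(|\omega|^2-14)$, and $|\omega|^2=k^2-kl+l^2\equiv(k+l)^2\not\equiv2\pmod 3$. This proves \eqref{eq:D}.

Fix $\omega=2a-b$, so that $|\omega|^2=5+4\,\Re\tau=-\lambda_0$, and let $\ell(\f)=(\omega,0)\cdot\tilde\f(\omega)$. Then $\ell\circ L=0$ by \eqref{eq:symbol}, and $\ell(\ph)=0$. A family as in the statement would satisfy
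\[
0=(\lambda_s-\lambda_0)\ell(\m_s)+\alpha\,\ell(|\m_s|^2\m_s)=\alpha s^3\ell(|\ph|^2\ph)+o(s^3).
\]
It remains to show that $\ell(|\ph|^2\ph)\ne0$. On $S$ the linear form $ka+lb\mapsto k-l$ is at most $1$, with equality only at $a$ and $w:=-b$. Hence $\omega=a+a+w$ is, up to order, the only representation of $\omega$ as a sum of three elements of $S$. With $\bs h_v=(iAv^\perp,1)$, the Fourier coefficient of $|\ph|^2\ph$ at $\omega$ is therefore
\[
C_S^3\big[(\bs h_a\cdot\bs h_a)\bs h_w+2(\bs h_a\cdot\bs h_w)\bs h_a\big]
=C_S^3\big[(1-A^2)\bs h_w+2(1-A^2\,\Re\tau)\bs h_a\big].
\]
Since $\omega\cdot w^\perp=-2\,\Im\tau$ and $\omega\cdot a^\perp=\Im\tau$, we obtain
\[
\ell(|\ph|^2\ph)=2iC_S^3A^3(1-\Re\tau)\,\Im\tau\ne0.\qedhere
\]
\end{proof}

\end{document}
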